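\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{e_{\mathrm{val}}}
\newcommand{\ef}{e_{\mathrm{fun}}}
\newcommand{\es}{e_{\mathrm{sco}}}
\allowdisplaybreaks

\begin{document}

\title{\bf Sharp Error Rates for Two-Step Multivariate Functional Principal Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Principal components of functional data on different domains are commonly estimated in two steps: each element is reduced to $M$ univariate scores, and the pooled scores are then decomposed. The available theory gives no rate for the truncation error. Its bound for the estimation error grows polynomially in $M$ and requires separated univariate eigenvalues. This paper determines the worst-case order of both errors for the eigenfunctions. The truncation error is governed by the multivariate spectrum alone, whatever the number of elements. The estimation error tends to zero for every sequence of truncation levels, without univariate eigengaps. For fully observed data with independent scores, the risk of the $m$-th eigenfunction is found for arbitrary spectra. For eigenvalues $n^{-\alpha}$, sample size $N$, $m\le\sqrt N$ and all $M$, it is of order $\min\{1,\,m^2/N+(m/M)^\alpha+m^2(m/M)^{2\alpha}\}$. This gives the exact order of the number of univariate components needed for the optimal rate.
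\end{abstract}

\section{Introduction}

Many studies record several functions per subject, for instance a curve and an image. Multivariate functional principal component analysis (MFPCA) summarizes their joint variation. In the approach of Happ and Greven (2018), a univariate FPCA with $M_j$ components is computed for each element $j$, and the covariance matrix of all scores is diagonalized. The user has to choose the $M_j$, and thus needs to know how they affect the result.

Happ and Greven split the error into two parts. Their Prop.~6 shows that the approximation error vanishes as the $M_j$ grow, without a rate. Their Prop.~7 bounds the estimation error of an eigenfunction by
\begin{equation}\label{eq:HG}
O_p\big(M_{\max}^{3/2}\max(N^{-1/2},\Delta_Mr_N)\big).
\end{equation}
Here $N$ is the sample size, $M_{\max}=\max_jM_j$, $r_N$ is the rate of the univariate covariance estimators, and $1/\Delta_M$ is the smallest gap following a retained univariate eigenvalue. As a simple example, take fully observed Gaussian data with univariate eigenvalues $n^{-2}$. Then \eqref{eq:HG} tends to zero only if $M_{\max}=o(N^{1/9})$. It will turn out that the error is $O_p(N^{-1/2})$ for all truncation levels.

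Later work on this estimator is mainly methodological or empirical, and we know of no sharpening of \eqref{eq:HG}. Golovkine et al.\ (2023a) find in simulations that higher components are poorly recovered, and advise estimating at most $\min_jM_j$ of them. Golovkine et al.\ (2023b) and Mbaka and Carey (2026) propose other estimators. Much more is known for PCA without a preliminary truncation. The rate $m^2/N$ for the $m$-th eigenfunction, its optimality and its range of validity are studied by Hall and Horowitz (2007), Mas and Ruymgaart (2015), Wahl (2019, 2022) and Jirak and Wahl (2023). Dinh et al.\ (2026) obtain matching bounds for the first eigenvector when the leading block has bounded size. Zhou et al.\ (2022) and Yan and Yao (2026) treat discretely observed curves. None of these results covers a projection that is estimated element by element from the same data. Finally, merging truncated decompositions is a standard device in distributed PCA and sketching (Feldman et al., 2013; Liang et al., 2014; Ghashami et al., 2016), where the guarantees concern matrix approximation rather than statistical risk.

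The aim of this paper is to find the correct orders. We first give the approximation error for every spectrum. Next, \eqref{eq:HG} is replaced, under weaker assumptions, by a bound that tends to zero for all truncation levels. For fully observed data the bound is sharpened further. Finally, we determine the total risk of an eigenfunction of growing index. Each of these eigenfunction bounds comes with a lower bound.

Section~\ref{sec:theory} introduces the setting and the estimator. Section~\ref{sec:asym} contains the results, which are applied to polynomially decreasing eigenvalues in Section~\ref{sec:poly}. Section~\ref{sec:disc} discusses what remains open. All proofs are in the appendix.

\section{Theoretical Foundations}\label{sec:theory}

\subsection{Data Structure and Notation}

Let $X=(X^{(1)},\dots,X^{(p)})$ be a centred random element of $\mathcal H=L^2(\mathcal T_1)\oplus\dots\oplus L^2(\mathcal T_p)$ with $\E\|X\|^2<\infty$. A weighted scalar product is covered by rescaling the elements. The covariance operator $\Gamma$ has eigenvalues $\nu_1\ge\nu_2\ge\dots$, eigenfunctions $\psi_m$ and scores $\rho_m=\langle X,\psi_m\rangle$. With $\nu_0=\infty$, the \emph{gap} of $\nu_m$ is
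\[g_m=\min(\nu_{m-1}-\nu_m,\ \nu_m-\nu_{m+1})\le\nu_m,\]
and it is assumed to be positive for the index $m$ under study. The covariance operator $\Gamma^{(j)}$ of $X^{(j)}$ has eigenvalues $\lambda^{(j)}_n$ and eigenfunctions $\phi^{(j)}_n$. Finite lists of eigenvalues are continued by zeros.

Unit vectors are compared by $d(f,h)=\min_\pm\|f\pm h\|$. For operators, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the operator, Hilbert--Schmidt and trace norms. The positive constants $c$ and $C$ may change from line to line.

Let $P_j$ project onto $\phi_1^{(j)},\dots,\phi^{(j)}_{M_j}$, and put $P=\bigoplus_jP_j$ and $M=\min_jM_j$. The truncated process $X^{[M]}=PX$ has covariance operator $P\Gamma P$. Its eigenvalues, gaps, eigenfunctions and scores are $\nu^{[M]}_m$, $g_m^{[M]}$, $\psi_m^{[M]}$ and $\rho_m^{[M]}$.

\subsection{Estimation of Multivariate FPCA}

Let $X_1,\dots,X_N$ be independent copies of $X$ and $\hat\Gamma=N^{-1}\sum_iX_i\otimes X_i$. The estimator is computed as follows.
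\begin{enumerate}
\item Estimate $\Gamma^{(j)}$ by a compact self-adjoint operator $\hat\Gamma^{(j)}$. Let $\hat P_j$ project onto its $M_j$ leading eigenfunctions $\hat\phi_n^{(j)}$, and put $\hat P=\bigoplus_j\hat P_j$.
\item Diagonalize the second moment matrix of the scores $\langle X_i^{(j)},\hat\phi_n^{(j)}\rangle$. This matrix represents $\hat P\hat\Gamma\hat P$, whose eigenpairs are the estimates $(\hat\nu_m,\hat\psi_m)$. Put $\hat X_i^{[M]}=\hat PX_i$ and $\hat\rho_{i,m}=\langle\hat X_i^{[M]},\hat\psi_m\rangle$.
\end{enumerate}
Using $N-1$ in place of $N$ only rescales the eigenvalues by $1+O(N^{-1})$. In the \emph{fully observed case}, $\hat\Gamma^{(j)}$ is the $j$-th diagonal block of $\hat\Gamma$. Eigenfunctions with eigenvalue zero then have zero scores and are dropped, and a tie at the cut is broken uniformly at random. The eigenpairs $(\tilde\nu_m,\tilde\psi_m)$ of $\hat\Gamma$ itself form the \emph{direct} estimator.

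In Prop.~\ref{p:approx} and Prop.~\ref{p:total}, some elements may be left untruncated. This is written $M_j=\infty$ and means $P_j=\hat P_j=I$. For a summable nonincreasing sequence $\nu$, let $\mathcal G(\nu,M)$ consist of all Gaussian processes with eigenvalues $\nu$ and any number of elements, together with all truncation levels $M_j\ge M$.

\section{Asymptotic Properties}\label{sec:asym}

\subsection{Approximation Error}

The effect of truncation is measured by
\[\tau=\sum_{j=1}^p\lambda^{(j)}_{M_j+1}\qquad\text{and}\qquad
\bar\nu_M=\min_{0\le k\le M}\ \frac1{M+1-k}\sum_{l>k}\nu_l .\]
Note that $\nu_{M+1}\le\bar\nu_M\le\tr\Gamma/(M+1)$.

\begin{prop}[Approximation Error]\label{p:approx}\leavevmode
\begin{enumerate}
\item It holds that $\tau\le\bar\nu_M$ and $0\le\nu_m-\nu_m^{[M]}\le\tau$. With an absolute constant $C$,
\[d(\psi_m^{[M]},\psi_m)^2\le C\Big(\frac\tau{\nu_m}+\frac{\tau^2}{g_m^2}\Big),\qquad
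\min_\pm\E(\rho_m\pm\rho_m^{[M]})^2\le C\,\frac{\nu_m\tau^2}{g_m^2}.\]
\item For all $\nu$, $m$ and $M$, up to absolute constants,
\[\sup_{\mathcal G(\nu,M)}d(\psi_m^{[M]},\psi_m)^2\asymp\min\Big\{1,\ \frac{\bar\nu_M}{\nu_m}+\frac{\bar\nu_M^2}{g_m^2}\Big\}.\]
If $\bar\nu_M\le\nu_m-\nu_{m+1}$, then $\sup_{\mathcal G(\nu,M)}(\nu_m-\nu_m^{[M]})=\bar\nu_M$.
\end{enumerate}
\end{prop}

The inequality $\tau\le\bar\nu_M$ has the form of the Frequent Directions guarantee (Ghashami et al., 2016) and rests on the same trace argument. We do not regard it as new. It shows that the number of elements plays no role.

\subsection{Estimation Error}

The estimation errors of eigenvalues, eigenfunctions and scores are
\[\ev=|\hat\nu_m-\nu_m^{[M]}|,\quad\ef=d(\hat\psi_m,\psi_m^{[M]}),\quad
\es^2=\min_\pm\frac1N\sum_{i=1}^N(\hat\rho_{i,m}\pm\rho_{i,m}^{[M]})^2 .\]
The $M_j$ may depend on $N$ in any way. Throughout this subsection $g_m^{[M]}\ge g_0$ for some fixed $g_0>0$. By Prop.~\ref{p:approx}, this holds with $g_0=g_m/2$ as soon as $\tau\le g_m/2$. Write
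\[\mu_j=\lambda^{(j)}_{M_j},\qquad\delta_j=\lambda^{(j)}_{M_j}-\lambda^{(j)}_{M_j+1}\ge0,\]
and consider the assumptions
\begin{gather}
\E\|X\|^4<\infty,\tag{B1}\\
\|\hat\Gamma^{(j)}-\Gamma^{(j)}\|=O_p(r_N)\quad\text{for all }j,\text{ where }0<r_N\le1.\tag{B2}
\end{gather}
These are (A2) and (A3) of Happ and Greven (2018). Their (A5) is the definition of the scores in step~2. Their eigengap condition (A1) and sign condition (A4) are not needed.

\begin{prop}[Estimation Error]\label{p:est}
Put $\ell_j=\mu_j+r_N$ and $\theta_j=r_N/(\delta_j+r_N)$.
\begin{enumerate}
\item Under (B1) and (B2),
\[\ef=O_p\Big(N^{-1/2}+\sum_j\ell_j^{1/2}\theta_j\Big),\qquad
\ev+\es=O_p\Big(N^{-1/2}+\sum_j\ell_j\theta_j\Big),\]
and $\|X_i^{[M]}-\hat X_i^{[M]}\|=O_p(\max_j\theta_j)$.
\item Let $\lambda_n>0$ be nonincreasing with $\sum_n\lambda_n\le1$ and $\lambda_n\le L\lambda_{n+1}$. For every $M_1$ and $r_N\le\lambda_1$ there is a bivariate Gaussian process with $\lambda^{(1)}_n=\lambda_n$, $\tr\Gamma\le6$ and $g_1^{[M]}\ge3$, and there are operators $\hat\Gamma^{(j)}$ within $r_N$ of $\Gamma^{(j)}$, such that $\ef\ge\ell_1^{1/2}\theta_1/\sqrt{10L}$ almost surely for $m=1$.
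\end{enumerate}
\end{prop}

Since $\theta_j\le\Delta_Mr_N$, part~1 improves \eqref{eq:HG} by at least the factor $M_{\max}^{3/2}$. It also shows that $\ef\to0$ in probability whenever $r_N\to0$ and all $M_j\to\infty$, however fast. Each single score has the rate of $\ef$, by the Cauchy--Schwarz inequality. It has the rate of $\es$ if the first step treats the observations symmetrically, by exchangeability.

By part~2, no better eigenfunction rate follows from (B2) alone. The sample covariance has more structure, which can be used under the following assumption.
\begin{itemize}
\item[(B3)] Within each element, the standardized univariate scores are independent and symmetric, with fourth moments at most $\kappa$.
\end{itemize}
The dependence between elements is not restricted. Let $x_j=\mu_j-\delta_j/2$ be the midpoint of the gap at the cut, and put
\[\omega_j=\min\Big\{1,\ \frac1N\sum_n\frac{x_j\lambda_n^{(j)}}{(\lambda_n^{(j)}-x_j)^2}\Big\},\qquad\text{with }\omega_j=1\text{ if }\delta_j=0.\]

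\begin{prop}[Estimation Error for Fully Observed Data]\label{p:full}\leavevmode
\begin{enumerate}
\item In the fully observed case under (B3), for all $N$ and $M_1,\dots,M_p$,
\[\E\ef^2\le C\Big(\frac1N+\sum_j\mu_j\omega_j\Big),\qquad
\E(\ev^2+\es^2)\le C\Big(\frac1N+\sum_j\mu_j^2\omega_j\Big).\]
The constant depends only on $\kappa$, $p$, $g_0$ and an upper bound for $\tr\Gamma$.
\item Let $\lambda_n\ge0$ be nonincreasing with $\sum_n\lambda_n\le1$. For every $M_1$ and $N\ge2$ there is a bivariate Gaussian process with $\lambda_n^{(1)}=\lambda_n$, $\tr\Gamma\le6$ and $g_1^{[M]}\ge3$ such that $\E\ef^2\ge c(N^{-1}+\mu_1\omega_1)$ for $m=1$. The constant is absolute.
\end{enumerate}
\end{prop}

\subsection{Total Error}

We now compare $\hat\psi_m$ with $\psi_m$ in the fully observed case and let $m$ grow. The relevant assumption concerns the multivariate scores.
\begin{itemize}
\item[(B4)] The variables $\rho_k/\sqrt{\nu_k}$, for $\nu_k>0$, are independent with fourth moments at most $\kappa$.
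\end{itemize}
Define
\[\chi_m=\frac1N\sum_{k\ne m}\frac{\nu_m\nu_k}{(\nu_m-\nu_k)^2},\qquad
R=\min\Big\{1,\ \chi_m+\frac{\bar\nu_M}{\nu_m}+\frac{\bar\nu_M^2}{g_m^2}\Big\},\]
and let $\mathcal R=\sup_{\mathcal G(\nu,M)}\E\,d(\hat\psi_m,\psi_m)^2$ be the worst-case risk for the spectrum $\nu$.

\begin{prop}[Total Error]\label{p:total}
Consider the fully observed case.
\begin{enumerate}
\item Under (B1) alone, for fixed $m$ and any truncation levels,
\[|\hat\nu_m-\nu_m|=O_p(N^{-1/2}+\bar\nu_M),\qquad d(\hat\psi_m,\psi_m)=O_p(N^{-1/2}+\bar\nu_M^{1/2}).\]
\item Under (B4), there are $c$ and $C$, depending only on $\kappa$, such that for all $p$, all truncation levels and all $m\le cN$,
\[\E\,d(\hat\psi_m,\psi_m)^2\le C(R+N^{-1}).\]
\item For every spectrum, $\mathcal R\ge\frac14\min(1,\chi_m)$ if $m\le N$. With absolute constants,
\[\mathcal R+N^{-1}\asymp R+N^{-1}\qquad\text{for all }m,M\le cN.\]
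\end{enumerate}
\end{prop}

No condition is placed on the univariate spectra. By part~1, the estimator is consistent for every sequence $M\to\infty$, so that a large $M$ has no cost in the rate.

\section{Application -- Polynomially Decreasing Eigenvalues}\label{sec:poly}

Let $\alpha>1$. Constants in this section may depend on $\alpha$.

\textbf{Estimation error:} Suppose $\lambda_n^{(j)}\propto n^{-\alpha}$ and $M_j=M$. Then $\mu_j\asymp M^{-\alpha}$ and $\delta_j\asymp M^{-\alpha-1}$. In the sum defining $\omega_j$, the terms with $M/2\le n\le2M$ are of order $M^2/(1+|n-M|)^2$, and the others add up to $O(M)$. Hence $\omega_j\asymp\min(1,M^2/N)$, and the rates for fully observed data are as follows.
\begin{center}
\begin{tabular}{lll}
\hline\hline
& Happ and Greven (2018) & Prop.~\ref{p:full}\\
\hline
Eigenvalues & $M^{\alpha+2}N^{-1/2}$ & $N^{-1/2}$\\
Eigenfunctions & $M^{\alpha+5/2}N^{-1/2}$ & $N^{-1/2}+M^{-\alpha/2}\min(1,MN^{-1/2})$\\
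Scores & $M^{\alpha+5/2}N^{-1/2}$ & $N^{-1/2}$\\
\hline
\end{tabular}
\end{center}
In the worst case, the eigenfunctions thus have the rate $N^{-1/2}$ uniformly in $M$ if and only if $\alpha\ge2$. For $\alpha<2$ the error rises to $N^{-\alpha/4}$ at $M\asymp\sqrt N$ and then falls again. Without (B3), Prop.~\ref{p:est} gives $\ef=O_p(N^{-1/2}+r_N^{\alpha/(2\alpha+2)})$ for all $M$.

\textbf{Total error:} Suppose $\nu_n=n^{-\alpha}$. Then $\bar\nu_M\asymp M^{-\alpha}$, $g_m\asymp m^{-\alpha-1}$ and, as above, $\chi_m\asymp m^2/N$. For large $N$, all $m\le\sqrt N$ and all $M$, Prop.~\ref{p:total} gives
\[\mathcal R\asymp\min\Big\{1,\ \frac{m^2}N+\Big(\frac mM\Big)^{\alpha}+m^2\Big(\frac mM\Big)^{2\alpha}\Big\}.\]
The range $M>cN$ is included because the first term dominates there.

\textbf{Choice of $M$:} Let $m=o(\sqrt N)$. The rate $m^2/N$, which is minimax optimal (Wahl, 2022), is attained if and only if
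\[M\gtrsim m\cdot\max\big\{(N/m^2)^{1/\alpha},\ N^{1/(2\alpha)}\big\}.\]
The two expressions cross at $m=N^{1/4}$. Moreover, $\mathcal R\to0$ if and only if $M/m^{1+1/\alpha}\to\infty$. The rule $m\le M$ of Golovkine et al.\ (2023a) is therefore not sufficient in the worst case.

\section{Discussion and Outlook}\label{sec:disc}

This paper gives sharp orders for the approximation error (Prop.~\ref{p:approx}), the estimation error (Prop.~\ref{p:est} and \ref{p:full}) and the total error (Prop.~\ref{p:total}) of two-step eigenfunction estimates. Univariate eigengaps and upper limits on the truncation levels turn out to be unnecessary. The lower bounds are worst-case statements, and the processes attaining them depend on $m$, $M$ and $N$. No matching lower bounds are claimed for the estimation errors of eigenvalues, scores and reconstructions.

Three questions remain. First, for general spectra the risk in Prop.~\ref{p:total} is determined only up to the additive term $N^{-1}$, and the range $cN<M<N$ is left open. For $M\ge N$ the two-step and direct estimators coincide. Second, Prop.~\ref{p:full} and Prop.~\ref{p:total}(2) use independent scores, and the rates may differ under dependence. Third, scores predicted by conditional expectation from sparse data (Yao et al., 2005) are not of the form used in step~2. They lie outside our results, as they lie outside \eqref{eq:HG}.

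\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\item Bai, Z.~D. and Silverstein, J.~W. (1999). Exact separation of eigenvalues of large dimensional sample covariance matrices. \emph{Ann. Probab.} 27.
\item Batson, J., Spielman, D.~A. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41.
\item Davidson, K.~R. and Szarek, S.~J. (2001). Local operator theory, random matrices and Banach spaces. \emph{Handbook of the Geometry of Banach Spaces}, Vol.~1.
\item Dinh, T.~H., Le, C.~T. and Ho, M.~T. (2026). Spectral reduction of sample covariance matrices and applications to principal component analysis. arXiv:2612.16989.
\item Feldman, D., Schmidt, M. and Sohler, C. (2013). Turning big data into tiny data. \emph{Proc. SODA}.
\item Ghashami, M., Liberty, E., Phillips, J.~M. and Woodruff, D.~P. (2016). Frequent Directions: simple and deterministic matrix sketching. \emph{SIAM J. Comput.} 45.
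\item Golovkine, S., Gunning, E., Simpkin, A.~J. and Bargary, N. (2023a). On the estimation of the number of components in multivariate functional principal component analysis. arXiv:2311.04540.
\item Golovkine, S., Gunning, E., Simpkin, A.~J. and Bargary, N. (2023b). On the use of the Gram matrix for multivariate functional principal components analysis. arXiv:2306.12949.
\item Hall, P. and Horowitz, J.~L. (2007). Methodology and convergence rates for functional linear regression. \emph{Ann. Statist.} 35.
\item Happ, C. and Greven, S. (2018). Multivariate functional principal component analysis for data observed on different (dimensional) domains. \emph{J. Amer. Statist. Assoc.} 113. arXiv:1509.02029.
\item Jirak, M. and Wahl, M. (2023). Relative perturbation bounds with applications to empirical covariance operators. \emph{Adv. Math.} 412.
\item Liang, Y., Balcan, M.-F., Kanchanapally, V. and Woodruff, D.~P. (2014). Improved distributed principal component analysis. arXiv:1408.5823.
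\item Mas, A. and Ruymgaart, F. (2015). High-dimensional principal projections. \emph{Complex Anal. Oper. Theory} 9.
\item Mbaka, U. and Carey, M. (2026). Estimation of multivariate functional principal components from sparse functional data. arXiv:2603.19799.
\item Oliveira, R.~I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166.
\item Srivastava, N. and Vershynin, R. (2013). Covariance estimation for distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.} 41.
\item Wahl, M. (2019). On the perturbation series for eigenvalues and eigenprojections. arXiv:1910.08460.
\item Wahl, M. (2022). Lower bounds for invariant statistical models with applications to principal component analysis. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 58.
\item Yan, S. and Yao, F. (2026). Functional principal component analysis: minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.
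\item Yao, F., M\"uller, H.-G. and Wang, J.-L. (2005). Functional data analysis for sparse longitudinal data. \emph{J. Amer. Statist. Assoc.} 100.
\item Zhou, H., Wei, D. and Yao, F. (2022). Theory of functional principal component analysis for discretely observed data. arXiv:2209.08768.
\end{list}}

\section*{Proofs of Propositions}

Define $A\colon\mathcal H\to L^2(\Omega)$ by $Af=\langle X,f\rangle$, and let $A_j$ be its restriction to the $j$-th element. Then $A^*A=\Gamma$ and $A_j^*A_j=\Gamma^{(j)}$. The operator $K=AA^*$ is the sum of the $K_j=A_jA_j^*$, and $K$ and $K_j$ have the same nonzero eigenvalues as $\Gamma$ and $\Gamma^{(j)}$. The empirical version is $\hat Af=N^{-1/2}(\langle X_i,f\rangle)_{i\le N}$.

\begin{lemma}\label{l:comp}
Let $A$ be any compact operator on $\mathcal H$ with values in a Hilbert space. Let $P,P'$ be orthogonal projections, $D=P'-P$ and $T=ADA^*$. Let $(\nu,\psi)$ and $(\nu',\psi')$ be the $m$-th eigenpairs of $PA^*AP$ and $P'A^*AP'$, where $\nu$ has gap $g>0$. Put
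\[u=A\psi/\sqrt\nu,\qquad a=\|DA^*u\|,\qquad b=\|Tu\|+\|T\|\one\{\|T\|>g/4\}.\]
Then, for one choice of the sign of $\psi'$ and an absolute constant $C$,
\[|\nu'-\nu|\le2b,\qquad\|\psi'-\psi\|\le C\Big(\frac a{\sqrt\nu}+\frac bg\Big),\qquad\|AP'\psi'-A\psi\|\le C\frac{\sqrt\nu\,b}g.\]
\end{lemma}

\begin{proof}
Put $K'=AP'A^*=APA^*+T$. We have $\sqrt\nu\psi=PA^*u$ and $(K'-\nu)u=Tu$. By Weyl's inequality, each eigenvalue moves by at most $\|T\|$. If $\|T\|>g/4$, the claims follow from this, $g\le\nu$ and $\|AP'\psi'\|^2=\nu'$.

Otherwise write $u=tu'+v$, where $u'$ is the $m$-th unit eigenvector of $K'$, $t\ge0$ and $v\perp u'$. On the complement of $u'$, every spectral value $s$ of $K'$ satisfies $|s-\nu|\ge3g/4$, and hence $s/(s-\nu)^2\le4\nu/g^2$. Therefore
\[\|v\|\le\frac{4b}{3g}\le\frac13,\qquad t|\nu'-\nu|\le b,\qquad\|P'A^*v\|^2=\langle v,K'v\rangle\le\frac{4\nu b^2}{g^2}.\]
As $t\ge1/2$, the first claim follows. Take $\psi'=P'A^*u'/\sqrt{\nu'}$. Then $t\sqrt{\nu'}\psi'-\sqrt\nu\psi=DA^*u-P'A^*v$, and the norm of the left side is at least $\sqrt\nu\|\psi'-\psi\|/2$. This is the second claim. The third follows from $AP'\psi'-A\psi=\sqrt{\nu'}u'-\sqrt\nu u$ and $\|u'-u\|\le\sqrt2\|v\|$.
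\end{proof}

\begin{proof}[Proof of Prop.~\ref{p:approx}]
\textbf{1.} Let $F$ project onto the complement of the $k\le M$ leading eigenvectors of $K$. By Ky Fan's principle,
\[\tr(FK_j)\ge\sum_{n>k}\lambda_n^{(j)}\ge(M+1-k)\lambda^{(j)}_{M+1}.\]
Summing over $j$ gives $\tau\le\bar\nu_M$. Apply Lemma~\ref{l:comp} to the projections $I$ and $P$. Here $-T=\sum_jA_j(I-P_j)A_j^*$ is positive with norm at most $\tau$. Thus $0\le\nu_m-\nu_m^{[M]}\le\tau$, $b\le2\tau$ and $a^2=-\langle u,Tu\rangle\le\tau$.

\textbf{2.} Only the lower bounds remain, and we may assume $\bar\nu_M>0$.

\emph{Construction.} Let $\eta_l$ be independent standard normal variables and $K=\sum_l\nu_l\eta_l\otimes\eta_l$. Choose a set $S$ of one or two indices, $0<\gamma<1$, and $0<w<\bar\nu_M$ with $w\le\nu_l$ for $l\in S$. Put $h=|S|^{-1/2}\sum_{l\in S}\eta_l$.

Some finite partial sum of $\sum_l\min(1,\nu_l/w)$ is at least $M+1$. This is clear if $\nu_{M+1}\ge w$. Otherwise $k=\#\{l:\nu_l\ge w\}\le M$, and the full sum is $k+\sum_{l>k}\nu_l/w>M+1$. Hence there is a finitely supported vector $(\pi_l)_{l\notin S}$ with $0\le\pi_l\le\min(1,\nu_l/w)$ and sum $M+1-|S|$. A vector in a unit cube with integer sum is a convex combination of vertices with the same sum. So $w\pi=\sum_{j<p}w_j\one_{J_j}$ for some $p$, with $w_j>0$, $\sum_jw_j=w$ and $|J_j|=M+1-|S|$. Define
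\[K_j=w_j\Big(\sum_{l\in S\cup J_j}\eta_l\otimes\eta_l-(1-\gamma)h\otimes h\Big)\quad(j<p),\qquad K_p=K-\sum_{j<p}K_j.\]
All these operators are positive. If $K_j$ has eigenpairs $(\lambda_n^{(j)},v_n^{(j)})$, put $X^{(j)}=\sum_n(\lambda_n^{(j)})^{1/2}v_n^{(j)}\phi_n^{(j)}$ for an orthonormal system $\phi_n^{(j)}$. Then $X$ is Gaussian with eigenvalues $\nu$, and $\psi_l=A^*\eta_l/\sqrt{\nu_l}$.

For $j<p$, the operator $K_j$ has the eigenvalue $w_j$ with multiplicity $M$, followed by $\gamma w_j$ with eigenvector $h$. With $M_j=M$ for $j<p$ and $M_p=\infty$, we obtain
\begin{equation}\label{eq:planted}
APA^*=K-\gamma w\,h\otimes h.
\end{equation}
For $S=\{m\}$, letting $\gamma\uparrow1$ and $w\uparrow\bar\nu_M$ proves the claim on eigenvalues.

Now fix $\gamma=1/2$, and put $t_1^2=\min(1,\bar\nu_M/\nu_m)$ and $t_2=\min(1,\bar\nu_M/g_m)$.

\emph{Model I.} Take $S=\{m\}$ and $w=t_1^2\nu_m/2$. Then
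\begin{equation}\label{eq:modelI}
\psi_m^{(j)}=(\gamma w_j/\nu_m)^{1/2}\phi^{(j)}_{M+1}\qquad(j<p).
\end{equation}
Since $\psi_m^{[M]}$ lies in the range of $P$, we get $d(\psi_m^{[M]},\psi_m)^2\ge\|(I-P)\psi_m\|^2=t_1^2/4$.

\emph{Model II.} This is needed only if $t_2>2t_1$, which forces $g_m<\nu_m/2$. Take $S=\{m,m'\}$ with $|\nu_{m'}-\nu_m|=g_m$, and $w=t_2g_m/2$. Diagonalizing the $2\times2$ block in \eqref{eq:planted} shows that the $m$-th eigenvector is $\eta_m\cos\vartheta+\eta_{m'}\sin\vartheta$, with $|\tan2\vartheta|=\gamma w/g_m=t_2/4$. Hence
\[d(\psi_m^{[M]},\psi_m)\ge|\langle\psi_m^{[M]},\psi_{m'}\rangle|=(\nu_m^{[M]}/\nu_{m'})^{1/2}|\sin\vartheta|\ge ct_2.\qedhere\]
\end{proof}

\begin{lemma}\label{l:first}
Fix an element and drop its index. Write $\Sigma=\Gamma^{(j)}$, $\hat\Sigma=\hat\Gamma^{(j)}$ and $D=\hat P-P$. Let $r>0$ with $\|\hat\Sigma-\Sigma\|\le r$, and put $\theta=r/(\delta+r)$. With an absolute constant $C$ and for $\|v\|\le1$,
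\[\|D\|\le3\theta,\qquad\|D\Sigma^{1/2}\|\le C(\mu+r)^{1/2}\theta,\qquad\|\Sigma^{1/2}D\Sigma^{1/2}v\|\le C\big(r+\mu^{1/2}\|D\Sigma^{1/2}v\|\big).\]
In particular, $\|\Sigma^{1/2}D\Sigma^{1/2}\|\le C(\mu+r)\theta$.
\end{lemma}

\begin{proof}
If $r<\delta/2$, the Davis--Kahan theorem gives $\|D\|\le r/(\delta-r)\le3\theta$. Otherwise $\|D\|\le1\le3\theta$.

Let $\hat Q=I-\hat P$. Weyl's inequality gives $\|\hat\Sigma\hat Q\|\le\mu+r$, so $\|\hat Q\Sigma^{1/2}\|^2\le\mu+2r$. Let $F$ be the spectral projection of $\Sigma$ for eigenvalues above $2(\mu+r)$. Then $DF=-\hat QF$, and
\[\|\hat Q\Sigma F\|\le r+(\mu+r)\|\hat QF\|\le r+\tfrac12\|\hat Q\Sigma F\|.\]
Thus $\|\hat Q\Sigma^{1/2}F\|\le2r/\sqrt{2(\mu+r)}$. Inserting $I=F+(I-F)$ yields, for $f=\Sigma^{1/2}v$,
\begin{align*}
\|D\Sigma^{1/2}\|&\le\sqrt2\,r/\sqrt{\mu+r}+\sqrt{2(\mu+r)}\,\|D\|,\\
\|\Sigma^{1/2}Df\|&\le\|\Sigma^{1/2}F\hat Q\|\,\|\hat Qf\|+\sqrt{2(\mu+r)}\,\|Df\|\le2r+\sqrt{2(\mu+r)}\,\|Df\|.
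\end{align*}
Since $\delta\le\mu$, we have $r\le(\mu+r)\theta$, so the first line gives the second claim. The second line gives the third claim, because $\|Df\|\le C\sqrt r$ when $r\ge\mu$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{p:est}]
\textbf{1.} We first prove a deterministic bound, with constants depending on $p$, $g_0$ and $\tr\Gamma$. Put $\Sigma_j=\Gamma^{(j)}$, $D_j=\hat P_j-P_j$, $r_j=\|\hat\Gamma^{(j)}-\Sigma_j\|$, $\varepsilon=\|\hat\Gamma-\Gamma\|$ and $g=g_m^{[M]}$. Apply Lemma~\ref{l:comp} to $A$, $P$ and $\hat P$. With the polar decompositions $A_j=U_j\Sigma_j^{1/2}$, the vectors $v_j=U_j^*u$ are deterministic and have norm at most one. Define
\begin{gather*}
a_j=\|D_j\Sigma_j^{1/2}v_j\|,\qquad T_j=\Sigma_j^{1/2}D_j\Sigma_j^{1/2},\\
B=\varepsilon+\sum_j\Big(r_j+\mu_j^{1/2}a_j+\|T_j\|\one\{\|T_j\|>g/(4p)\}\Big).
\end{gather*}
Then $a^2=\sum_ja_j^2$ and $T=\sum_jU_jT_jU_j^*$. Lemma~\ref{l:first} gives $b\le CB$. It also gives $a_j^2\le C(\mu_j+r_j)$, and hence $a_j^2\le C(r_j+\mu_j^{1/2}a_j)\le CB$. We claim that
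\begin{equation}\label{eq:master}
\ev+\es\le CB,\qquad\ef\le C\Big(B+\sum_ja_j\Big).
\end{equation}
All three errors are at most $C(1+\varepsilon)$. So we may assume that $B$ is small enough to ensure $B\le1$, $\|T\|\le g/4$ and $\varepsilon\le g/4$. The $m$-th eigenvalue of $\hat P\Gamma\hat P$ then has gap at least $g/2$. By Weyl and Davis--Kahan, passing to $\hat P\hat\Gamma\hat P$ changes this eigenpair by at most $C\varepsilon$. Together with Lemma~\ref{l:comp}, this gives $\ev\le CB$. For a suitable sign it also shows that $f=\hat\psi_m-\psi_m^{[M]}$ satisfies $\|f\|\le C(B+a)$ and $\|Af\|\le CB$. Finally,
\[\es^2\le\langle f,\hat\Gamma f\rangle\le\|Af\|^2+\varepsilon\|f\|^2\le CB^2,\]
which proves \eqref{eq:master}.

By (B1), $\E\varepsilon^2\le\E\|X\|^4/N$. By (B2) and Lemma~\ref{l:first}, $a_j=O_p(\ell_j^{1/2}\theta_j)$ and $B=O_p(N^{-1/2}+\sum_j\ell_j\theta_j)$. As the $\ell_j$ are bounded, \eqref{eq:master} gives the first two rates. The last follows from $\|(\hat P-P)X_i\|\le\max_j\|D_j\|\,\|X_i\|$.

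\textbf{2.} For an index $n$, independent standard normal variables $\zeta,\eta_1,\eta_2,\dots$ and orthonormal functions $f_1,f_2$, let
\begin{equation}\label{eq:test}
X^{(1)}=\sum_k\sqrt{\lambda_k}\,\eta_k\phi_k,\qquad X^{(2)}=2\eta_nf_1+\zeta f_2,\qquad M_2=2.
\end{equation}
Then $\tr\Gamma\le6$, $\nu_1^{[M]}\in[4,5]$, $g_1^{[M]}\ge3$ and $A\psi_1^{[M]}=(\nu_1^{[M]})^{1/2}\eta_n$. Take $\hat\Gamma^{(2)}=\Gamma^{(2)}$. For $n\le M_1$, since $\hat\psi_1$ lies in the range of $\hat P$,
\[\ef\ge\|(I-\hat P)\psi_1^{[M]}\|\ge\sqrt{\lambda_n/5}\,\|(I-\hat P_1)\phi_n\|.\]
If $r_N\le\mu_1$, take $n=M_1$. Obtain $\hat\Gamma^{(1)}$ and $\hat P_1$ by rotating $\phi_n,\phi_{n+1}$ through the angle with sine $\theta_1$. The perturbation has norm $\delta_1\theta_1\le r_N$, and $\|(I-\hat P_1)\phi_n\|=\theta_1$. If $r_N>\mu_1$, let $n$ be the first index with $\lambda_n<r_N$, and put $\hat\Gamma^{(1)}=\Gamma^{(1)}-\lambda_n\phi_n\otimes\phi_n$. Then $\hat P_1\phi_n=0$. In both cases $\lambda_n\ge\ell_1/(2L)$.
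\end{proof}

The next lemma is a finite-sample relative of the exact separation theorem of Bai and Silverstein (1999). The idea of adding rank-one terms while moving the spectral parameter is due to Batson et al.\ (2012) and Srivastava and Vershynin (2013). Here it is used inside a gap of the spectrum.

\begin{lemma}\label{l:sep}
Let $Y=\sum_k\sqrt{\lambda_k}\,\eta_k\phi_k$, where $\lambda_k$ is nonincreasing and summable, and the $\eta_k$ are independent with mean $0$, variance $1$ and fourth moment at most $\kappa$. For $N$ copies of $Y$, let $\hat\Sigma=\hat A^*\hat A$ be the sample covariance and $\hat K=\hat A\hat A^*$ the Gram matrix. Let $x>0$ differ from all $\lambda_k$, and put
\[k_x=\#\{k:\lambda_k>x\},\qquad\beta(x)=\frac1N\Big(1+\sum_k\frac{x\lambda_k}{(\lambda_k-x)^2}\Big).\]
There are $c$ and $C$, depending only on $\kappa$, such that the following holds if $k_x\le cN$.
\begin{enumerate}
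\item With probability at least $1-C\beta(x)$ there is $y\in[x/4,2x]$ such that $\hat K$ has exactly $k_x$ eigenvalues above $y$, and $G=(\hat K-y)^{-1}$ exists with $|x\tr G+N|\le\sqrt N$ and $x\|G\|_F\le3\sqrt N$.
\item If $D$ is the difference of the empirical and true projections onto the $k_x$ leading eigenfunctions, then $\E\|D\phi_n\|^2\le C\beta(x)$ whenever $\lambda_n\le8x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $x=1$. We may assume that $\beta=\beta(1)$ is below a small constant, so that $N$ is large. Write $\hat K=N^{-1}\sum_k\lambda_kz_kz_k^\top$, where $z_k\in\mathbb R^N$ collects the copies of $\eta_k$. For a fixed symmetric matrix $H$, we use $\operatorname{Var}(z_k^\top Hz_k)\le C\|H\|_F^2$. Applied to $H^2$, this gives $\E\|Hz_k\|^4\le C\|H\|_F^4$.

\emph{Step 1: large eigenvalues.} Let $L=\#\{k:\lambda_k>8\}\le cN$, and let $K_0$ be the sum of the first $L$ terms of $\hat K$. We use Theorem~1.1 of Oliveira (2016): if $Z\in\mathbb R^L$ is isotropic with $\E\langle Z,v\rangle^4\le h^2\|v\|^4$ for all $v$, then with probability at least $1-\epsilon$ the sample second moment matrix of $N$ copies has smallest eigenvalue at least $1-C_0h\sqrt{(L+\log(2/\epsilon))/N}$, where $C_0$ is absolute.

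Take $h^2=\max(\kappa,3)$ and $\epsilon=1/N$. With probability at least $1-\beta$, the matrix $K_0$ has $L$ nonzero eigenvalues $\sigma_k\ge\lambda_k/2>4$. Condition on such a $K_0$. The function $\tr(K_0-y)^{-1}$ is at most $-N$ at $y=1/2$ and at least $-N$ at $y=1$. So there is $y_0\in[1/2,1]$ for which $G_0=(K_0-y_0)^{-1}$ satisfies
\begin{equation}\label{eq:start}
\tr G_0=-N,\qquad\|G_0\|\le2,\qquad\tr(K_0G_0^2)\le4\sum_{k\le L}\lambda_k^{-1}\le4N\beta .
\end{equation}
On symmetric matrices define a Euclidean norm by
\[|V|^2=\|V\|_F^2+(\tr V)^2+(\tr G_0V)^2\le6\|V\|_1^2.\]
Call a pair $(K,y)$ \emph{good} if $G=(K-y)^{-1}$ exists and $|G-G_0|^2\le N$. Then $\|G\|_F\le3\sqrt N$ and $|\tr G+N|\le\sqrt N$.

\emph{Step 2: adding one term.} For $k>L$ put $b_k=\lambda_k/(1-\lambda_k)$. As $\lambda_k\le8$,
\begin{equation}\label{eq:bsum}
\sum_{k>L}(b_k^2+|b_k|)\le15N\beta .
\end{equation}
In particular $|b_k|\le\sqrt N/6$. Fix $k$, drop it from the notation, and let $(K,y)$ be good and independent of $z$. With $s=b/N$, pass to $K'=K+\lambda zz^\top/N$ and $y'=y+s$.

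Since $|s|\|G\|\le1/2$, no eigenvalue of $K$ lies between $y$ and $y'$. The matrix $H=(K-y')^{-1}$ satisfies $\|H\|_F\le6\sqrt N$ and $H-G=sGH$. Hence
\[\|H-G\|_1\le18|b|,\qquad\|H-G-sH^2\|_1=s^2\|GH^2\|_1\le Cb^2/\sqrt N.\]
Put $q=z^\top Hz/N$ and $e=1+q$. Then $|\E e|\le4/\sqrt N$ and $\E e^2\le C/N$. Call the step a \emph{success} if $|be|\le1/2$. It fails with probability at most $Cb^2/N$.

We have $1+\lambda q=(1-\lambda)(1+be)$, and this number equals $\det(K'-y')/\det(K-y')$. On success it has the sign of $1-\lambda$. By interlacing, the number of eigenvalues above the spectral parameter then increases by exactly $\one\{\lambda>1\}$.

Let $U=(K'-y')^{-1}-G$ on success and $U=0$ on failure. By the Sherman--Morrison formula,
\[U=(H-G)\one_{\rm success}-s\,\xi\,Hzz^\top H,\qquad\xi=\one_{\rm success}/(1+be).\]
Here $|\xi|\le2$ and $|\xi-1|\le2|be|$. Thus $\E\|U\|_1^2\le Cb^2$, and
\[\E U=(H-G-sH^2)-(H-G)\,\mathbb P(\text{failure})-s\,\E[(\xi-1)Hzz^\top H].\]
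Each of the three terms has trace norm at most $Cb^2/\sqrt N$, the last by the Cauchy--Schwarz inequality. As $|G-G_0|\le\sqrt N$, it follows that
\begin{equation}\label{eq:drift}
\E|G+U-G_0|^2\le|G-G_0|^2+Cb^2 .
\end{equation}

\emph{Step 3: iteration.} Start at $(K_0,y_0)$ and add the terms $k>L$ one at a time. Stop at the first failure, or at the first pair that is not good. By \eqref{eq:bsum} and \eqref{eq:drift}, the stopped value of $|G-G_0|^2$ has expectation at most $CN\beta$ at all times. Markov's inequality and a union bound over failures show that the process ever stops with probability at most $C\beta$.

If it never stops, the resolvents stay bounded, so goodness and the eigenvalue count pass to the limit. The final parameter is $y=y_0+\sum_{k>L}b_k/N$, and $|y-y_0|\le15\beta\le1/4$. This proves part~1.

\emph{Step 4: eigenfunctions.} Run Step~3 without the index $n>L$. Let $K_*$ and $G_*$ be the final matrix and resolvent, and let $\Omega_*$ be the event that Step~1 succeeds and the process never stops. By Fatou's lemma, $\E[|G_*-G_0|^2\one_{\Omega_*}]\le CN\beta$. Now add the term $n$ as in Step~2, so that $H=(K_*-y)^{-1}$. With probability at least $1-C\beta$, the event $\Omega_*$ occurs and this last step is a success.

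On that event, put $A_*=\hat A(I-\phi_n\otimes\phi_n)$, so that $K_*=A_*A_*^*$, and put $f=\sqrt{\lambda_n/N}\,A_*^*Hz_n$. From $K_*H=I+yH$ we get $\hat A(\phi_n-f)=-y\sqrt{\lambda_n/N}\,Hz_n$. Applying $\hat A^*$ gives $(\hat\Sigma-y)(\phi_n-f)=-y(1+\lambda_nq)\phi_n$, that is,
\[f=\big[I+y(1+\lambda_nq)(\hat\Sigma-y)^{-1}\big]\phi_n .\]
If $\lambda_n>1$, the operator in brackets is at least $1$ on the spectral subspace of $\hat\Sigma$ below $y$. If $\lambda_n<1$, the same holds on the subspace above $y$. In either case,
\[\|D\phi_n\|^2\le\|f\|^2=\lambda_nz_n^\top HK_*Hz_n/N.\]
The expectation of the right side over $z_n$ is at most $8\tr(K_*H^2)/N$. With $V=H-G_0$,
\[\tr(K_*H^2)=\tr H+y\tr H^2=\tr(K_0G_0^2)+(y-y_0)\tr G_0^2+\tr V+2y\tr(G_0V)+y\|V\|_F^2.\]
By \eqref{eq:start} and \eqref{eq:bsum}, this is at most $C(N\beta+|V|^2)$, where we use $N\beta\ge1$. Since $|V|\le|G_*-G_0|+C|b_n|$, its expectation on $\Omega_*$ is at most $CN\beta$. Outside the event considered we use $\|D\|\le1$.
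\end{proof}

The following Cram\'er--Rao argument for equivariant estimators is taken from Wahl (2022).

\begin{lemma}\label{l:CR}
Let the data be centred Gaussian with eigenpairs $(\lambda_n,\phi_n)$. Let $\Pi$ be a projection that depends equivariantly on the data under orthogonal maps, and put $\pi_n=\E\langle\Pi\phi_n,\phi_n\rangle$. For $n\ne l$ with $\lambda_n,\lambda_l>0$,
\[(\pi_n-\pi_l)^2\le N\frac{(\lambda_n-\lambda_l)^2}{\lambda_n\lambda_l}\,\E\langle\Pi\phi_n,\phi_l\rangle^2.\]
\end{lemma}

\begin{proof}
Rotate the law through an angle $\vartheta$ in the plane of $\phi_n$ and $\phi_l$. The Fisher information for $\vartheta$ is $N(\lambda_n-\lambda_l)^2/(\lambda_n\lambda_l)$. By equivariance, $\E_\vartheta\langle\Pi\phi_n,\phi_l\rangle$ has derivative $\pm(\pi_n-\pi_l)$ at zero. The Cram\'er--Rao inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{p:full}]
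\textbf{1.} Fix an element, drop its index and use the notation of Lemma~\ref{l:first}. We show that
\begin{equation}\label{eq:each}
\lambda_n\E\|D\phi_n\|^2\le C(\mu\omega+N^{-1})\qquad\text{for all }n.
\end{equation}
First let $\lambda_n\le8x$. The left side is at most $8\mu$. This suffices if $\delta=0$, and also if $M>cN$, because $\mu\le\tr\Gamma/M$. Otherwise \eqref{eq:each} follows from Lemma~\ref{l:sep}(2).

Next let $\lambda_n>8x$, so that $n\le M$ and $D\phi_n=-\hat Q\phi_n$. With $\hat\lambda_{M+1}=\|\hat\Sigma\hat Q\|$,
\[\lambda_n\|\hat Q\phi_n\|\le\hat\lambda_{M+1}\|\hat Q\phi_n\|+\|(\hat\Sigma-\Sigma)\phi_n\|.\]
Since $\E\|(\hat\Sigma-\Sigma)\phi_n\|^2\le\kappa\lambda_n\tr\Sigma/N$, we obtain
\[\lambda_n\E\|\hat Q\phi_n\|^2\le4\kappa\tr\Sigma/N+\lambda_n\mathbb P(\hat\lambda_{M+1}>\lambda_n/2).\]
By the min-max principle, $\hat\lambda_{M+1}$ is at most the largest sample eigenvalue of the process $(I-P)X^{(j)}$. Apply Lemma~\ref{l:sep}(1) to this process at the point $\lambda_n/4>2\lambda_{M+1}$. It bounds the probability by $C\tr\Sigma/(N\lambda_n)$, which proves \eqref{eq:each}.

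Changing the sign of one score in all observations preserves their law and conjugates $D$ by the corresponding reflection. Hence $\E D^2$ is diagonal in the $\phi_n$ with $\lambda_n>0$, and \eqref{eq:each} gives $\E a_j^2\le C(\mu_j\omega_j+N^{-1})$. Further,
\[\E\|T_j\|_F^2=\sum_{n,l}\lambda_n\lambda_l\E\langle D\phi_n,\phi_l\rangle^2\le\sum_n\lambda_n^2\E\|D\phi_n\|^2\le C(\mu_j\omega_j+N^{-1}).\]
By Lemma~\ref{l:first}, $\|T_j\|\le C\max(\mu_j,r_j)$. Distinguishing $r_j\ge\mu_j$ from $r_j<\mu_j$ gives
\[\|T_j\|^2\one\{\|T_j\|>g/(4p)\}\le C(r_j^2+\mu_j\|T_j\|^2).\]
Also $r_j\le\varepsilon$ and $\E\varepsilon^2\le\kappa(\tr\Gamma)^2/N$. Hence $\E B^2\le C(N^{-1}+\sum_j\mu_j^2\omega_j)$, and \eqref{eq:master} completes the proof.

\textbf{2.} Use the process \eqref{eq:test}. Write $\psi=\psi_1^{[M]}$ and $\nu=\nu_1^{[M]}$, and orient $\hat\psi_1$ so that $\ef=\|\hat\psi_1-\psi\|$. Comparing Rayleigh quotients gives $|\hat\nu_1-\nu|\le C(\ef+\varepsilon)$. Moreover,
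\[(\hat P-P)\Gamma\psi=\hat P\Gamma(\psi-\hat\psi_1)+\hat P(\Gamma-\hat\Gamma)\hat\psi_1+\hat\nu_1\hat\psi_1-\nu\psi .\]
The first element of $\Gamma\psi$ is $\sqrt{\nu\lambda_n}\,\phi_n$. Therefore
\begin{equation}\label{eq:low1}
\lambda_n\E\|D_1\phi_n\|^2\le C(\E\ef^2+N^{-1}).
\end{equation}
Regard $f_2$ as a vector of $\mathcal H$. It is orthogonal to $\psi$ and lies in the range of $\hat P$ almost surely, so
\[\frac{\sqrt\nu}N\sum_i\zeta_i\eta_{i,n}=\langle\hat\Gamma f_2,\psi\rangle=\langle\hat\Gamma f_2,\psi-\hat\psi_1\rangle+\hat\nu_1\langle f_2,\hat\psi_1-\psi\rangle.\]
The left side exceeds $cN^{-1/2}$ in modulus with probability at least $1/2$. The right side is at most $2\|\hat\Gamma\|\ef$ in modulus, and $\|\hat\Gamma\|\le24$ with probability at least $3/4$. Hence $\E\ef^2\ge c/N$.

The law of $D_1$ does not depend on the choice of $n$ in \eqref{eq:test}. By \eqref{eq:low1}, it thus remains to find $n$ with $\lambda_n\E\|D\phi_n\|^2\ge c\mu\omega-C/N$, where the index $1$ is dropped. Assume $\mu>0$ and let $J=\{n:x/2\le\lambda_n\le2x\}$, which contains $M$. If $|\lambda_n-x|\ge x/2$, then $\mu x\lambda_n/(\lambda_n-x)^2\le8\lambda_n$. So the indices outside $J$ contribute at most $8/N$ to $\mu\omega$. If $M+1\notin J$, this bound applies to all indices and there is nothing to prove.

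Let $M+1\in J$. If $\E\|D\phi_n\|^2\ge1/4$ for some $n\in J$, take this $n$. Otherwise Lemma~\ref{l:CR} applies to $\Pi=\hat P$ with $\pi_n-\pi_l>1/2$ for all $n\le M<l$ in $J$. In particular $\delta>0$, and
\begin{align*}
\E\|D\phi_M\|^2+\E\|D\phi_{M+1}\|^2
&\ge\frac1{4N}\Big(\sum_{l\in J,\,l>M}\frac{\lambda_M\lambda_l}{(\lambda_M-\lambda_l)^2}+\sum_{n\in J,\,n\le M}\frac{\lambda_n\lambda_{M+1}}{(\lambda_n-\lambda_{M+1})^2}\Big)\\
&\ge\frac cN\sum_{n\in J}\frac{x\lambda_n}{(\lambda_n-x)^2}.
\end{align*}
So $n=M$ or $n=M+1$ has the required property.
\end{proof}

\begin{lemma}\label{l:direct}
Assume (B4) and $m\le cN$, and put $\beta=\chi_m+N^{-1}$. Then $\E\,d(\tilde\psi_m,\psi_m)^2\le C\beta$. With probability at least $1-C\beta$, the eigenvalue $\tilde\nu_m$ is at least $\nu_m/8$ and has gap at least $g_m/72$. The constants depend only on $\kappa$.
\end{lemma}

\begin{proof}
We may assume that $\beta$ is small. Apply Lemma~\ref{l:sep} to $X$ at the four points $x=\nu_m\pm g_m/4$ and $x=\nu_m\pm g_m/2$. They lie in $[\nu_m/2,3\nu_m/2]$ and satisfy $|\nu_k-x|\ge|\nu_k-\nu_m|/2$ for $k\ne m$. Also $\nu_m^2/g_m^2\le4+2N\chi_m$, because $g_m<\nu_m/2$ implies that the nearest eigenvalue exceeds $\nu_m/2$. Hence $\beta(x)\le C\beta$ at all four points.

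Let $x_1<x_2$ be the two points on one side of $\nu_m$, with corresponding $y_1,y_2$ and $G_1,G_2$. Then $y_1$ and $y_2$ lie between the same two consecutive sample eigenvalues. The resolvent identity gives
\[\frac{9N|y_2-y_1|}{x_1x_2}\ge\tr G_2-\tr G_1\ge\frac{Ng_m/4-3\nu_m\sqrt N}{x_1x_2}\ge\frac{Ng_m}{8x_1x_2},\]
since $\nu_m^2/(Ng_m^2)\le4\beta$ is small. This proves the bound on the gap. The point $x=\nu_m-g_m/2$ gives $\tilde\nu_m\ge\nu_m/8$.

On this event, $1-\langle\tilde\psi_m,\psi_m\rangle^2$ is the sum of $\|D\psi_m\|^2$ for $k_x=m-1$ and for $k_x=m$. Lemma~\ref{l:sep}(2) and $d^2\le2(1-\langle\tilde\psi_m,\psi_m\rangle^2)$ give the first claim.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{p:total}]
Prop.~\ref{p:approx}(1) uses only second moment operators, so it applies to the empirical distribution. Let $\hat\tau$ be the empirical version of $\tau$, and $\tilde g_m$ the gap of $\tilde\nu_m$. Then
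\begin{equation}\label{eq:emp}
|\hat\nu_m-\tilde\nu_m|\le\hat\tau,\qquad d(\hat\psi_m,\tilde\psi_m)^2\le C\Big(\frac{\hat\tau}{\tilde\nu_m}+\frac{\hat\tau^2}{\tilde g_m^2}\Big).
\end{equation}
For the index $k$ attaining $\bar\nu_M$, Ky Fan's principle gives
\[(M+1-k)\hat\tau\le\sum_{l>k}\tilde\nu_l\le\frac1N\sum_i\sum_{l>k}\rho_{i,l}^2.\]
Hence $\E\hat\tau\le\bar\nu_M$. Under (B4), Minkowski's inequality also gives $\E\hat\tau^2\le\kappa\bar\nu_M^2$.

\textbf{1.} Under (B1), $\|\hat\Gamma-\Gamma\|=O_p(N^{-1/2})$. So the direct estimator has this rate, and $\tilde g_m\to g_m$ in probability. Now use \eqref{eq:emp} and the boundedness of $\bar\nu_M$.

\textbf{2.} Combine \eqref{eq:emp} with Lemma~\ref{l:direct}, and use $d^2\le2$ outside the event of that lemma.

\textbf{3.} The upper bound is part~2. Three processes give the lower bounds.

First let only one element be nonzero, and leave it untruncated. Then $\hat\psi_m=\tilde\psi_m$. Apply Lemma~\ref{l:CR} to $\Pi=\tilde\psi_m\otimes\tilde\psi_m$, noting that $\mathcal R\ge1-\pi_m$. If $1-\pi_m\le1/4$, then $\pi_l\le1/4$ for $l\ne m$, and
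\[1-\pi_m\ge\sum_{l\ne m}\E\langle\Pi\psi_m,\psi_l\rangle^2\ge\chi_m/4.\]
Thus $\mathcal R\ge\frac14\min(1,\chi_m)$.

Next consider Models I and II from the proof of Prop.~\ref{p:approx}. For $j<p$, the $j$-th element has rank $M+1$, largest eigenvalue $w_j$ and $\delta_j=w_j/2$. Let $W_j$ be the sample covariance matrix of its standardized scores. The standard bound for Gaussian matrices (Davidson and Szarek, 2001) gives $\E\|W_j-I\|^2\le CM/N$ for $M<N$. We have $\|\hat\Gamma^{(j)}\|\le w_j\|W_j\|$, and $\|D_j\|\le6\|W_j-I\|$ by Lemma~\ref{l:first}. Hence
\begin{equation}\label{eq:blocks}
\E\|D_j\|\le C\sqrt{M/N},\qquad\E Z\le Cw\sqrt{M/N}\quad\text{for }Z=\sum_{j<p}\|\hat\Gamma^{(j)}\|\,\|D_j\|.
\end{equation}

In Model I, the untruncated element has rank at least $m$, because $w<\nu_m$. So $\hat\nu_m>0$ almost surely, and $\hat\psi_m$ lies in the range of $\hat P$. By \eqref{eq:modelI} and \eqref{eq:blocks}, for $M\le cN$,
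\[\mathcal R\ge\E\|(I-\hat P)\psi_m\|^2\ge\sum_{j<p}\frac{\gamma w_j}{\nu_m}\big(1-\E\|D_j\|\big)\ge t_1^2/8.\]

Finally let $t_2>2t_1$, and assume that $\beta=\chi_m+N^{-1}$ is below a small constant. In Model II, let $\check\psi_m$ be the $m$-th eigenfunction of $P\hat\Gamma P$, which is the direct estimator for $X^{[M]}$. By \eqref{eq:planted}, the spectrum of $X^{[M]}$ differs from $\nu$ in two values, each by at most $g_m/4$. This changes $\nu_m$, $g_m$ and $\chi_m$ by bounded factors. So Lemma~\ref{l:direct} applies to $X^{[M]}$ with $C\beta$ in place of $\beta$.

Apply Lemma~\ref{l:comp} to $\hat A$, $P$ and $\hat P$. Here $a^2\le Z$ and $b\le2Z$. Moreover $w/g_m\le t_2$ and $\sqrt{w/\nu_m}\le t_1\le t_2$. By \eqref{eq:blocks}, Lemma~\ref{l:direct} and Markov's inequality, with probability at least $1/2$,
\[d(\hat\psi_m,\check\psi_m)\le Ct_2(M/N)^{1/4}\qquad\text{and}\qquad d(\check\psi_m,\psi_m^{[M]})\le C\sqrt\beta .\]
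Since $d(\psi_m^{[M]},\psi_m)\ge ct_2$, the triangle inequality gives $\mathcal R\ge ct_2^2-C\beta$ once $M/N$ is below a small absolute constant. This inequality is trivial if $\beta$ is not small, and it follows from Model I if $t_2\le2t_1$. The three lower bounds together give $R\le C(\mathcal R+N^{-1})$.
\end{proof}

\end{document}
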